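\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\newcommand{\St}{\mathrm{St}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\upA}{\mathsf{A}}
\newcommand{\upB}{\mathsf{B}}
\newcommand{\upC}{\mathsf{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Uq}{\mathbb{U}_q}
\newcommand{\Uev}{\mathbb{U}_q^{\mathrm{ev}}}
\newcommand{\Ua}{U_{\upA}}
\newcommand{\Uz}{U_\zeta}
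\newcommand{\uz}{u_\zeta}
\newcommand{\Uzgr}{U_\zeta(G_r)}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Finite generation for Frobenius--Lusztig kernels]{The Steinberg module and finite generation of \\ cohomology for Frobenius--Lusztig kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U_\zeta(G_r)$ be the $r$-th Frobenius--Lusztig kernel of a quantum group at a root of unity of odd order, over a field of odd, very good characteristic. Drupieski proved that its cohomology is finitely generated when $r=1$ and the root system has type $A$ or $D$, subject to some numerical conditions. We give a simpler proof, which applies to every $r$ and every type. A Koszul complex supplies cohomology classes for the small quantum group, and an exact functor built from the Steinberg module lifts their $p^r$-th powers to $U_\zeta(G_r)$. The proof does not compute the cohomology of the small quantum group, and it uses no earlier theorem on finite generation of cohomology.
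\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Friedlander and Suslin \cite{FS} proved that finite group schemes have finitely generated cohomology, and the same is conjectured for all finite-dimensional Hopf algebras \cite{EO}. Quantum groups in characteristic $p$ provide a natural test. Let $G$ be a simple, simply-connected algebraic group, and let $\Uz$ be the corresponding quantum group at an $\ell$-th root of unity. Its Frobenius--Lusztig kernel $\Uzgr$ is built from the small quantum group $\uz$, which is a normal Hopf subalgebra, and the quotient $\Dist(G_r)$. Both pieces have finitely generated cohomology. The difficulty is to show that enough classes in $\opH^\bullet(\uz,k)$ lift to $\Uzgr$.

Drupieski \cite[Theorem 5.3.4]{Dru} did this for $r=1$. He assumed that $p$ is odd and very good, that $\ell$ is odd and exceeds the Coxeter number, and that the type is either $A_n$ with $n>p+2$ or $\ell \geq n+4$, or $D_n$ with $n>p+2$ or $\ell \geq 4n$. He concluded that $\opH^\bullet(\Uz(G_1),k)$ is Noetherian and that $\opH^\bullet(\Uz(G_1),M)$ is finite over it for each finite-dimensional module $M$. His proof, the only one we know of, first identifies $\opH^\bullet(\uz,k)$ with the functions on the nilpotent cone. This extends \cite{GK} to characteristic $p$, and needs quantum Kempf vanishing and a vanishing theorem proved by Frobenius splitting. Following \cite{FP}, he then controls the differentials of a spectral sequence by means of good filtrations, the $G_1$-cohomology of induced modules, estimates in the Weyl group, and restriction from root systems of larger rank. Finiteness theorems of van der Kallen and of Mastnak, Pevtsova, Schauenburg and Witherspoon \cite{MPSW} complete the argument.

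In this paper we prove the theorem without any of these tools, for all $r$ and all types, and with no condition relating $\ell$ to the rank (Theorem \ref{theorem:main}). Write $H=\Uzgr$. We present $\uz$ as the quotient of an algebra by a central regular sequence spanning a $G$-module $V$. The Koszul complex of this sequence gives a finite map $S^\bullet(V^*) \to \opH^\bullet(\uz,k)$. Since the construction respects the adjoint action, the map comes from a morphism in the derived category of $H$-modules. To lift invariants one needs a morphism in the derived category of $\Dist(G_r)$-modules instead. This is obtained by applying $\Hom_{\uz}(\St,-\otimes \St)$, where $\St$ is the Steinberg module: that functor is exact, and it is the identity on $\Dist(G_r)$-modules.

The ingredients are not new. Cohomology operators attached to a regular sequence go back to Gulliksen \cite{Gul}. Their construction by Koszul complexes is developed in \cite{AS,ABG,BG}, and such operators are used to prove finite generation for Hopf algebras in \cite{FN,NP}. The closest argument to ours is that of Negron \cite{Neg}, who combines equivariant Koszul complexes with the known finiteness theorems for group schemes to treat smash products. The Steinberg functor is Donkin's form of the Frobenius contraction of Gros and Kaneda \cite{GrK}. What we add is its use in carrying the operators across an extension that need not be a smash product.

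\subsection{Organization}

Section \ref{section:preliminaries} fixes notation and records standard facts. The homological argument is in Section \ref{section:criterion}, where it is stated as a criterion for extensions of Hopf algebras. Section \ref{section:DK} constructs the required presentation of $\uz$ from the De Concini--Kac algebra. In Section \ref{section:kernels} we apply the criterion twice. The first application recovers the Friedlander--Suslin theorem for $G_r$ by induction on $r$, so that we need not quote it. The second gives the main theorem.

\section{Preliminaries} \label{section:preliminaries}

\subsection{Hopf algebras}

Throughout, $k$ is an algebraically closed field of characteristic $p>2$. A Hopf algebra $H$ acts on itself by $\ad(h)x=\sum h_{(1)}xS(h_{(2)})$. Suppose $H$ is finite-dimensional. Then $H$ is self-injective, and it is free over each Hopf subalgebra $u$ \cite[Theorems 2.1.3, 3.1.5]{Mon}. If $u$ is normal, with augmentation ideal $u_+$, then $Hu_+=u_+H$, and we write $H/\!/u=H/Hu_+$.

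Let $D(H)$ be the derived category of $H$-modules. The ring $\opH^\bullet(H,k)=\Ext_H^\bullet(k,k)$ is graded-commutative. If $y$ is a class of even degree $n$ and $Y$ is a bounded complex, then $y\otimes Y\colon Y[-n]\to Y$ induces multiplication by $y$ on $\opH^\bullet(H,Y)=\Ext^\bullet_H(k,Y)$. We say that $H$ satisfies (FG) if $\opH^\bullet(H,k)$ is a finitely generated algebra and $\opH^\bullet(H,M)$ is a finite module over it for every finite-dimensional $H$-module $M$.

\subsection{Quantized enveloping algebras}

Let $G$ be a simple, simply-connected algebraic group over $k$, with Lie algebra $\g$, root system $\Phi$ and simple roots $\Pi$. Let $\rho$ be half the sum of the positive roots. We assume that $p$ is very good: $p\nmid n+1$ in type $A_n$, $p>3$ in the exceptional types, and $p>5$ in type $E_8$. Let $\zeta\in k$ be a root of unity of odd order $\ell\geq 3$, with $3\nmid \ell$ in type $G_2$.

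Let $\Uq$ be the quantized enveloping algebra over $\Q(q)$, with generators $E_\alpha,F_\alpha,K_\alpha^{\pm1}$ $(\alpha\in\Pi)$ and the conventions of \cite[Chapter 4]{JanQ}. Thus
\begin{equation} \label{eq:ad}
\ad(E_\alpha)v=E_\alpha v-K_\alpha vK_\alpha^{-1}E_\alpha, \qquad \ad(F_\alpha)v=(F_\alpha v-vF_\alpha)K_\alpha.
\end{equation}
Let $\upA$ be the localization of $\Z[q,q^{-1}]$ at the kernel of the map $q\mapsto\zeta$. For $\gamma\in\Phi$ put $q_\gamma=q^{(\gamma,\gamma)/2}$; then $q_\gamma-q_\gamma^{-1}$ is a unit in $\upA$. The Lusztig form $\Ua$ is the $\upA$-algebra generated by the $K_\alpha^{\pm1}$ and the divided powers $E_\alpha^{(n)},F_\alpha^{(n)}$. Set $\Uz=(\Ua\otimes_\upA k)/(K_\alpha^\ell-1:\alpha\in\Pi)$.

A reduced expression for the longest Weyl group element gives an enumeration $\gamma_1,\dots,\gamma_N$ of the positive roots, and root vectors $E_{\gamma_i},F_{\gamma_i}$. For $\bfa\in\N^N$ put $|\bfa|=\sum a_i\gamma_i$ and $E^{\bfa}=E_{\gamma_N}^{a_N}\cdots E_{\gamma_1}^{a_1}$. Define $F^{\bfa}$, and the divided power monomials $E^{(\bfa)}$ and $F^{(\bfa)}$, using the same order. By \cite[Theorem 6.7]{Lus},
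\[
\Ua=\bigoplus_{\bfc,\bfd\in\N^N} F^{(\bfc)}K_{|\bfc|}\,\Ua^0\,E^{(\bfd)}.
\]
Each $\mu\in\Z\Phi$ defines a character $\chi_\mu\colon\Ua^0\to\upA$ with $\chi_\mu(K_\nu)=q^{(\mu,\nu)}$. These characters remain distinct over $k$. Indeed, the values on $K_\alpha$ and on the elements $\left[\begin{smallmatrix}K_\alpha;0\\ p^i\ell\end{smallmatrix}\right]$ determine $(\mu,\alpha^\vee)$ modulo $p^i\ell$ for every $i$.

\subsection{Frobenius--Lusztig kernels} \label{subsection:FL}

The small quantum group $\uz\subset\Uz$ is generated by the $E_\alpha,F_\alpha,K_\alpha$. It is a normal Hopf subalgebra of dimension $\ell^{\dim\g}$. Lusztig's Frobenius map is a surjection of Hopf algebras $\Fr\colon\Uz\to\Dist(G)$ with kernel $\Uz(\uz)_+$; see \cite[\S8]{Lus} and \cite[Chapter 35, 41.1.9]{LusBook}. For suitable root vectors $e_\gamma,f_\gamma\in\g$, it sends $E_\gamma^{(n)}$ and $F_\gamma^{(n)}$ to $e_\gamma^{(n/\ell)}$ and $f_\gamma^{(n/\ell)}$ if $\ell\mid n$, and to zero otherwise. It sends $K_\alpha$ to $1$ and $\Uz^0$ to the distributions on the maximal torus, and $\chi_{\ell\mu}=\mu\circ\Fr$ on $\Uz^0$.

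As in \cite[\S2.2]{Dru}, the Frobenius--Lusztig kernel $\Uzgr$ is the finite-dimensional Hopf subalgebra generated by $\uz$ and the $E_\alpha^{(p^i\ell)},F_\alpha^{(p^i\ell)}$ with $0\leq i<r$. Its image under $\Fr$ is $\Dist(G_r)$.

\begin{lemma} \label{lemma:cocentral}
The map $\Fr$ identifies $\Uzgr/\!/\uz$ with $\Dist(G_r)$. For all $h\in\Uz$,
\[
\sum\Fr(h_{(1)})\otimes h_{(2)}=\sum\Fr(h_{(2)})\otimes h_{(1)}.
\]
\end{lemma}

\begin{proof}
The algebra $H=\Uzgr$ is self-injective, hence a direct summand of the right $H$-module $\Uz$. So $H\cap\Uz(\uz)_+=H(\uz)_+$, which gives the first claim. Both sides of the identity are multiplicative in $h$, and they agree on $K_\alpha$. Since
\[
\Delta(E_\alpha^{(n)})=\sum_i q_\alpha^{i(n-i)}E_\alpha^{(n-i)}K_\alpha^i\otimes E_\alpha^{(i)},
\]
both sides send $E_\alpha^{(n)}$ to $\sum_j e_\alpha^{(j)}\otimes E_\alpha^{(n-\ell j)}$. The calculation for $F_\alpha^{(n)}$ is the same.
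\end{proof}

\subsection{The Steinberg module}

Let $\St_\ell$ be the simple $\Uz$-module of highest weight $(\ell-1)\rho$. Its weights are stable under the Weyl group, and it remains simple over $\uz$ \cite[Proposition 1.7, Theorem 1.9]{AW}. We recall the proof of a well-known consequence.

\begin{lemma} \label{lemma:Steinberg}
The module $\St_\ell$ is projective over $\uz$, and $\End_{\uz}(\St_\ell)=k$.
\end{lemma}

\begin{proof}
The second claim is Schur's lemma. Let $v^{\pm}$ be non-zero vectors of weights $\pm(\ell-1)\rho$. Then $\St_\ell=\uz^-v^+=\uz^+v^-$. The socle of the local Frobenius algebra $\uz^{\mp}$ is its component of weight $\mp2(\ell-1)\rho$, so this socle does not kill $v^{\pm}$. Hence $\St_\ell$ is free of rank one over both $\uz^-$ and $\uz^+$. It is therefore induced from a character of $\uz^0\uz^+$, and is also projective over $\uz^0\uz^+$. By the tensor identity, $\St_\ell\otimes\St_\ell^*$ is projective over $\uz$. So is $\St_\ell$, being a summand of $\St_\ell\otimes\St_\ell^*\otimes\St_\ell$.
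\end{proof}

\section{Cohomology of Hopf algebra extensions} \label{section:criterion}

\subsection{The Koszul algebra}

Let $H$ be a finite-dimensional Hopf algebra, let $u$ be a normal Hopf subalgebra, and write $h\mapsto\bar h$ for the projection onto $\Hbar=H/\!/u$. We make the following assumptions in this section.
\begin{enumerate}
\item[(H1)] $\Hbar$ is the distribution algebra of an infinitesimal group scheme, of height at most $r$, say, and $\sum\bar h_{(1)}\otimes h_{(2)}=\sum\bar h_{(2)}\otimes h_{(1)}$ for all $h\in H$.
\item[(H2)] There is a finite-dimensional $H$-module $\St$, projective over $u$, with $\End_u(\St)=k$.
\item[(H3)] There is a surjection of $H$-module algebras $\pi\colon Q\to u$, where $u$ carries the adjoint action. Its kernel is generated by a central regular sequence $z_1,\dots,z_d$, whose span $V$ is an $H$-submodule on which $u$ acts trivially.
\item[(H4)] $\Ext_Q^\bullet(k,M)$ has finite total dimension for every finite-dimensional $u$-module $M$.
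\end{enumerate}

Let $\Lambda$ be the exterior algebra on $V$, with $V$ in homological degree one and with zero differential. Let $\calK=Q\otimes\Lambda$ be the Koszul dg algebra, whose differential is the $Q$-linear derivation sending $1\otimes v$ to $v\otimes1$ for $v\in V$. There are maps of augmented dg algebras
\begin{equation} \label{eq:roof}
u\xleftarrow{\ \sim\ }\calK\longrightarrow\Lambda.
\end{equation}
The left map is induced by $\pi$, and is a quasi-isomorphism because the sequence is regular. The right map is induced by the augmentation $\varepsilon\pi$ of $Q$, which kills $V$.

By (H1), $\Lambda$ is an $\Hbar$-module algebra and the flip $\Lambda\otimes Q\to Q\otimes\Lambda$ is $H$-linear. So the product and differential of $\calK$ are $H$-linear for the diagonal action, as are both maps in \eqref{eq:roof}.

Restriction along \eqref{eq:roof} gives an algebra homomorphism
\[
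\theta\colon S^\bullet(V^*)=\Ext_\Lambda^\bullet(k,k)\longrightarrow\Ext_{\calK}^\bullet(k,k)\cong\opH^\bullet(u,k),
\]
with $V^*$ in degree two. Let $x_1,\dots,x_d\in V^*$ be the basis dual to $z_1,\dots,z_d$.

\subsection{Cohomology of the normal subalgebra}

The following form of Nakayama's lemma will be used twice.

\begin{lemma} \label{lemma:Nakayama}
Let $R$ be a commutative Noetherian $\N$-graded ring, and let $y\in R$ be homogeneous of positive degree. Let $W\xrightarrow{y}W\to W'$ be an exact sequence of graded $R$-modules, with $W$ bounded below. If $W'$ is finite over $R$, then so is $W$.
\end{lemma}

\begin{proof}
The module $W/yW$ embeds in $W'$, so it has finitely many homogeneous generators. Their lifts generate $W$, by induction on the degree.
\end{proof}

The next result is a version of Gulliksen's theorem \cite{Gul}; compare \cite[Corollary 4.7]{NP}.

\begin{proposition} \label{proposition:finite}
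For each finite-dimensional $u$-module $M$, the map $\theta$ makes $\opH^\bullet(u,M)$ a finite $S^\bullet(V^*)$-module.
\end{proposition}

\begin{proof}
Regard $\Lambda$ as a graded Hopf algebra with $V$ primitive. Then $S^\bullet(V^*)$ acts naturally, by tensor product, on every object of the derived category of dg $\Lambda$-modules. Put $L_j=\Lambda/(z_{j+1},\dots,z_d)$. The fibre of $x_j\colon k\to k[2]$ is the two-dimensional module $\Lambda/(z_i:i\neq j)$, whose tensor product with $L_{j-1}$ is $L_j$. So there are distinguished triangles
\[
L_j\longrightarrow L_{j-1}\xrightarrow{\ x_j\ }L_{j-1}[2]\longrightarrow L_j[1].
\]
Restrict them to $\calK$, and set $W_j=\Ext_{\calK}^\bullet(L_j,M)$. We obtain exact sequences $W_{j-1}\xrightarrow{x_j}W_{j-1}\to W_j$ of bounded below $S^\bullet(V^*)$-modules.

Now $L_d=\Lambda=\calK\otimes_Q^{\mathrm L}k$, since $\calK$ is a bounded complex of free $Q$-modules. Hence $W_d=\Ext_Q^\bullet(k,M)$, which is finite-dimensional by (H4). Lemma \ref{lemma:Nakayama} and descending induction show that $W_0=\opH^\bullet(u,M)$ is finite.
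\end{proof}

\subsection{Lifting invariant classes}

The Steinberg module enters only through the next lemma.

\begin{lemma} \label{lemma:descent}
Let $Y$ and $Y'$ be complexes of $\Hbar$-modules, and let $\phi\colon Y\to Y'$ be a morphism in $D(H)$. Then some morphism $Y\to Y'$ in $D(\Hbar)$ induces the same map on homology as $\phi$.
\end{lemma}

\begin{proof}
For an $H$-module $W$, put
\[
\upC(W)=(W\otimes\End_k(\St))^u\cong\Hom_u(\St,W\otimes\St).
\]
This is an $\Hbar$-module because $u$ is normal, and $\upC$ is exact because $\St$ is projective over $u$. If $u$ acts trivially on $W$, then $\upC(W)=W\otimes k\cdot\mathrm{id}_{\St}$, which is naturally isomorphic to $W$. An exact functor passes to derived categories and commutes with homology, so $\upC(\phi)$ has the required property.
\end{proof}

\begin{proposition} \label{proposition:lift}
If $f\in S^n(V^*)$ is $\Hbar$-invariant, then $\theta(f)$ is the restriction of a class in $\opH^{2n}(H,k)$.
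\end{proposition}

\begin{proof}
For an augmented dg algebra $A$, let $\upB(A)=\bigoplus_i(A_+[1])^{\otimes i}$ be the reduced bar complex. Its dual computes $\Ext_A^\bullet(k,k)$, naturally in $A$. For the three algebras in \eqref{eq:roof}, the diagonal action makes $\upB(A)$ a complex of $H$-modules.

Let $\Gamma^n\subset V^{\otimes n}$ be the space of symmetric tensors, placed in homological degree $2n$. Then $\Gamma=\bigoplus_n\Gamma^n$ is an $H$-stable subcomplex of $\upB(\Lambda)$ with zero differential. The inclusion is a quasi-isomorphism, and it is dual to the usual identification $\Ext^\bullet_\Lambda(k,k)=S^\bullet(V^*)$.

Let $P\to k$ be a projective resolution over $H$, and hence over $u$. Put $\Pbar=P/u_+P=\Hbar\otimes_HP$. Let $\upB(u,P)=\bigoplus_i(u_+[1])^{\otimes i}\otimes P$ be the bar complex with coefficients in $P$. This too is a complex of $H$-modules, because $h(aw)=\sum(\ad(h_{(1)})a)(h_{(2)}w)$ for $a\in u$ and $w\in P$. Its projections onto $\Pbar$ and $\upB(u)$ are the standard quasi-isomorphisms comparing two computations of $\Tor^u_\bullet(k,k)$. Altogether we have $H$-linear chain maps
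\[
\Pbar\xleftarrow{\ \sim\ }\upB(u,P)\xrightarrow{\ \sim\ }\upB(u)\xleftarrow{\ \sim\ }\upB(\calK)\longrightarrow\upB(\Lambda)\xleftarrow{\ \sim\ }\Gamma.
\]
They define a morphism $\Pbar\to\Gamma$ in $D(H)$ whose effect on homology is dual to $\theta$.

Both $\Pbar$ and $\Gamma$ are complexes of $\Hbar$-modules. By Lemma \ref{lemma:descent}, a morphism in $D(\Hbar)$ has the same effect on homology. Since $\Pbar$ consists of projective $\Hbar$-modules in non-negative homological degrees, that morphism is represented by an $\Hbar$-linear chain map $\psi\colon\Pbar\to\Gamma$. View $f$ as an $\Hbar$-linear map $\Gamma^n\to k$. Then
\[
P_{2n}\longrightarrow\Pbar_{2n}\xrightarrow{\ \psi\ }\Gamma^n\xrightarrow{\ f\ }k
\]
is a cocycle in $\Hom_H(P,k)$, and as a cocycle in $\Hom_u(P,k)$ it represents $\theta(f)$.
\end{proof}

\subsection{A criterion for finite generation}

We now combine the two propositions.

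\begin{theorem} \label{theorem:criterion}
Assume \textup{(H1)--(H4)}. If $\Hbar$ satisfies \textup{(FG)}, then so does $H$.
\end{theorem}

\begin{proof}
A group scheme of height at most $r$ fixes all $p^r$-th powers in $S^\bullet(V^*)$. By Proposition \ref{proposition:lift}, there are classes $y_j\in\opH^{2p^r}(H,k)$ restricting to $\theta(x_j^{p^r})$. These classes and inflation define a map to $\opH^\bullet(H,k)$ from the polynomial ring
\[
R=\opH^{\mathrm{even}}(\Hbar,k)[y_1,\dots,y_d],
\]
which is a finitely generated commutative algebra. It suffices to show that $\opH^\bullet(H,M)$ is finite over $R$ for every finite-dimensional $M$, including $M=k$.

Put $M_0=M$, and let $M_j\in D(H)$ be the cone of $y_j\otimes M_{j-1}\colon M_{j-1}[-2p^r]\to M_{j-1}$. We claim that $\opH^\bullet(u,M_j)$ is finite over $k[y_{j+1},\dots,y_d]$. For $j=0$ this follows from Proposition \ref{proposition:finite}. For $j>0$, the module $\opH^\bullet(u,M_j)$ is an extension of the kernel of $y_j$ on $\opH^\bullet(u,M_{j-1})$ by its cokernel, up to shifts. By induction both are finite over $k[y_j,\dots,y_d]$, and both are killed by $y_j$. This proves the claim.

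In particular, the complex of $\Hbar$-modules $Y=\RHom_u(k,M_d)$ has finite-dimensional total cohomology. By (FG) for $\Hbar$ and induction on the truncations of $Y$, the module
\[
\opH^\bullet(H,M_d)\cong\opH^\bullet(\Hbar,Y)
\]
is finite over $\opH^{\mathrm{even}}(\Hbar,k)$, and hence over $R$. Finally, apply Lemma \ref{lemma:Nakayama} to the exact sequences
\[
\opH^\bullet(H,M_{j-1})\xrightarrow{\ y_j\ }\opH^\bullet(H,M_{j-1})\longrightarrow\opH^\bullet(H,M_j)
\]
for $j=d,\dots,1$ in turn.
\end{proof}

\section{The De Concini--Kac algebra} \label{section:DK}

In this section we verify (H3) and (H4) for $\uz$. The structure theory in Sections \ref{subsection:adjoint} and \ref{subsection:center} is essentially known. It originates in \cite{DCK,DCKP}, and Losev, Tsymbaliuk and Vu \cite{LTV} develop it over general base rings, using an even part and the invariant pairing as we do here. We include proofs of what we need.

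\subsection{The adjoint action} \label{subsection:adjoint}

Grade $\Uq$ by $\Z\Phi/2\Z\Phi$, with $E_\alpha$ in degree zero and $F_\alpha,K_\alpha$ in degree $\alpha$. The degree zero subalgebra $\Uev$ is stable under $\ad(\Uq)$ by \eqref{eq:ad}. It has the basis
\[
v_{\bfa,\mu,\bfb}=F^{\bfa}K_{|\bfa|+2\mu}E^{\bfb}\qquad(\bfa,\bfb\in\N^N,\ \mu\in\Z\Phi).
\]
The De Concini--Kac form is the $\upA$-algebra generated by the $E_\alpha,F_\alpha,K_\alpha^{\pm1}$. Let $\calU_\upA$ be its intersection with $\Uev$. By the defining relations, $\calU_\upA$ is spanned by the elements $yK_{\nu+2\mu}x$, where $x$ is a word in the $E_\alpha$ and $y$ is a word of weight $-\nu$ in the $F_\alpha$. So it is generated by the $E_\alpha$, $F_\alpha K_\alpha$ and $K_\alpha^{\pm2}$.

Let $(\,,\,)$ be the pairing of $\Uq^-$ with $\Uq^+$ from \cite[6.12]{JanQ}. By \cite[8.29--8.30]{JanQ},
\[
(F^{(\bfc)},E^{\bfb})=(F^{\bfc},E^{(\bfb)})=\delta_{\bfb,\bfc}\,\kappa(\bfb),\qquad
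\kappa(\bfb)=\prod_i q_{\gamma_i}^{b_i(b_i-1)/2}(q_{\gamma_i}^{-1}-q_{\gamma_i})^{-b_i}\in\upA^\times.
\]
The Rosso form $\Uev\times\Uq\to\Q(q)$ is given by
\[
\langle yK_{\nu+2\mu}x,\ y'K_{\nu'}tx'\rangle=q^{(2\rho,\nu)}(y',x)(y,x')\chi_{-\mu}(t),
\]
where $x,x'\in\Uq^+$, $t\in\Uq^0$, and $y,y'\in\Uq^-$ have weights $-\nu,-\nu'$. It is invariant, in the sense that $\langle\ad(h)v,v'\rangle=\langle v,\ad(Sh)v'\rangle$ \cite[6.20]{JanQ}. On monomials it takes the values
\begin{equation} \label{eq:pairing}
\langle v_{\bfa,\mu,\bfb},\ F^{(\bfc)}K_{|\bfc|}tE^{(\bfd)}\rangle
=\delta_{\bfa,\bfd}\,\delta_{\bfb,\bfc}\,q^{(2\rho,|\bfa|)}\kappa(\bfa)\kappa(\bfb)\,\chi_{-\mu}(t).
\end{equation}

\begin{lemma} \label{lemma:lattice}
The $v_{\bfa,\mu,\bfb}$ form an $\upA$-basis of $\calU_\upA$, and $\calU_\upA$ is stable under $\ad(\Ua)$.
\end{lemma}

\begin{proof}
Let $L$ be the $\upA$-span of the monomials, and put $L'=\{v\in\Uev:\langle v,\Ua\rangle\subseteq\upA\}$. Since $L'$ is stable under $\ad(\Ua)$, it suffices to show that $L\subseteq\calU_\upA\subseteq L'\subseteq L$.

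The denominators in the braid group operators \cite[8.14]{JanQ} are units in $\upA$, so the root vectors lie in the De Concini--Kac form. This gives the first inclusion.

Under $(\,,\,)$, multiplication by $E_\alpha$ or $F_\alpha$ is adjoint to a unit multiple of a skew derivation $r_\alpha$ \cite[6.14--6.15]{JanQ}, and these derivations preserve $\Ua^\pm$. So words in the $E_\alpha$ pair integrally with $\Ua^-$, and words in the $F_\alpha$ pair integrally with $\Ua^+$. This gives the second inclusion.

Finitely many distinct characters $\chi_{\mu_1},\dots,\chi_{\mu_s}$ are linearly independent modulo the maximal ideal of $\upA$. By Nakayama's lemma, the map $\Ua^0\to\upA^s$ that they define is onto. So \eqref{eq:pairing} shows that each coefficient of an element $v\in\Uev$ belongs to $\langle v,\Ua\rangle$. This gives the third inclusion.
\end{proof}

Put $\calU=\calU_\upA\otimes_\upA k$. The $K_\alpha^\ell$ act trivially on it, so it is a $\Uz$-module algebra. The inclusion $\calU_\upA\subset\Ua$ and the Rosso form induce $\Uz$-linear maps
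\[
\pi\colon\calU\to\uz,\qquad \iota\colon\calU\to\Uz^*,
\]
where $\Uz^*$ is the linear dual of the adjoint module. The algebra map $\pi$ is surjective because $\ell$ is odd. The map $\iota$ is injective by \eqref{eq:pairing} and the linear independence of characters.

\begin{lemma} \label{lemma:gldim}
The algebra $\calU$ is Noetherian and has finite global dimension.
\end{lemma}

\begin{proof}
De Concini and Kac assign to the monomials an additive degree in the lexicographically ordered semigroup $\N^{2N+1}$, with the $K_\mu$ in degree zero. Any two of the elements $E_\gamma$, $F_\gamma K_\gamma$, $K_\alpha^{\pm2}$ then commute up to a power of $q$, modulo monomials of smaller degree; see \cite[Proposition 1.7]{DCK} or \cite[\S10.1]{DCP}. By Lemma \ref{lemma:lattice} these relations have coefficients in $\upA$, so they specialize to $\calU$.

The relations involve only finitely many inequalities of degrees, and some linear form with positive integer coefficients preserves them all. This gives an $\N$-filtration of $\calU$ whose associated graded algebra is an iterated skew polynomial ring over the Laurent polynomial ring in the $K_\alpha^2$. Such a ring is Noetherian of finite global dimension, and both properties pass to $\calU$ \cite[1.2.9, 1.6.9, 7.5.3, 7.6.18]{MR}.
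\end{proof}

\subsection{A central subalgebra} \label{subsection:center}

Since $p$ is very good, the map from $G$ to its adjoint group is \'etale. The two groups therefore have the same distribution algebra and the same completed local ring $\widehat{\mathcal O}=\Dist(G)^*$ at the identity. Let $\Omega=U^-TU^+$ be the big cell of the adjoint group. The conjugation action of $\Dist(G)$ is by differential operators, so it preserves $k[\Omega]$. Composition with $\Fr$ thus gives inclusions of $\Uz$-modules $k[\Omega]\subset\widehat{\mathcal O}\subset\Uz^*$.

Let $Z\subset\calU$ be the span of the monomials $v_{\ell\bfa,\ell\mu,\ell\bfb}$.

\begin{lemma} \label{lemma:center}
The space $Z$ is a $\Uz$-stable central subalgebra, and $\iota$ restricts to an isomorphism of $\Uz$-module algebras $Z\cong k[\Omega]$. The algebra $\calU$ is free of finite rank over $Z$. If $\m\subset Z$ is the maximal ideal of the identity element, then $\ker\pi=\m\,\calU$.
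\end{lemma}

\begin{proof}
Write $U^-$ and $U^+$ as products of root subgroups in the order used for our monomials, with coordinates $\xi_i$ and $\eta_i$ dual to $f_{\gamma_i}$ and $e_{\gamma_i}$. For $\mu\in\Z\Phi$ let $\tau^\mu$ be the corresponding character of $T$. By \eqref{eq:pairing} and the formulas for $\Fr$ in Section \ref{subsection:FL},
\begin{equation} \label{eq:iota}
\iota(v_{\ell\bfa,\ell\mu,\ell\bfb})=\kappa(\ell\bfa)\kappa(\ell\bfb)\,\xi^{\bfb}\tau^{-\mu}\eta^{\bfa}.
\end{equation}
So $\iota(Z)=k[\Omega]$. As $\iota$ is injective and $\Uz$-linear, $Z$ is $\Uz$-stable and $\uz$ acts trivially on it. By \eqref{eq:ad}, a $\uz$-invariant element commutes with $E_\alpha$, $F_\alpha K_\alpha$ and $K_\alpha^{\pm2}$. Hence $Z$ is central.

Up to a power of $\zeta$ depending only on $\bfa$ modulo $\ell$, the element $v_{\bfa,\mu,\bfb}$ is an ordered monomial in the $F_\gamma K_\gamma$, $K_\alpha^{\pm2}$ and $E_\gamma$. Centrality therefore gives
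\[
v_{\ell\bfa,\ell\mu,\ell\bfb}\,v_{\bfa',\mu',\bfb'}=v_{\ell\bfa+\bfa',\,\ell\mu+\mu',\,\ell\bfb+\bfb'}.
\]
Thus $Z$ is a subalgebra, over which $\calU$ is free of rank $\ell^{\dim\g}$. Since $\ell$ is odd, $\kappa(\ell\bfa+\ell\bfa')=\kappa(\ell\bfa)\kappa(\ell\bfa')$ in $k$, so \eqref{eq:iota} shows that $\iota|_Z$ is multiplicative.

The ideal $\m$ is generated by the $E_\gamma^\ell$, $(F_\gamma K_\gamma)^\ell$ and $K_\alpha^{2\ell}-1$, all of which vanish in $\Uz$. The resulting surjection $\calU/\m\,\calU\to\uz$ is an isomorphism by dimension.
\end{proof}

\subsection{Equivariant coordinates}

It remains to choose local coordinates at the identity whose span is stable under conjugation. We use the trace construction of Bardsley and Richardson \cite[\S9]{BR}. Since $p$ is odd and very good, $G$ has a representation $\sigma$ whose trace form $\tr(d\sigma(x)\,d\sigma(x'))$ on $\g$ is non-degenerate. One takes the natural representation in the classical types and the adjoint representation in the exceptional types; see \cite[I.5.3]{SS}.

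\begin{proposition} \label{proposition:presentation}
Conditions \textup{(H3)} and \textup{(H4)} hold for $u=\uz$ and $H=\Uzgr$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:center}, the $\m$-adic completion of $Z$ is $\widehat{\mathcal O}$. Put
\[
Q=\varprojlim\calU/\m^n\calU=\widehat{\mathcal O}\otimes_Z\calU.
\]
The ideal $\m$ is $\Uz$-stable, so $Q$ is a $\Uz$-module algebra. It is free over its central subalgebra $\widehat{\mathcal O}$, and $Q/\m Q=\uz$.

Let $V\subset k[G]\subset\widehat{\mathcal O}$ be the space of functions
\[
g\longmapsto\tr\bigl(d\sigma(x)(\sigma(g)-1)\bigr)\qquad(x\in\g).
\]
It is stable under conjugation, so it is a $\Uz$-submodule of $Q$ on which $\uz$ acts trivially. These functions vanish at the identity, and their differentials there are given by the trace form. So a basis of $V$ is a regular system of parameters of $\widehat{\mathcal O}$. It is therefore a central regular sequence in $Q$ generating $\m Q$, which proves (H3).

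The algebra $Q$ is flat over $\calU$, and $Q\otimes_{\calU}k=k$. Hence $\Ext_Q^\bullet(k,M)\cong\Ext_{\calU}^\bullet(k,M)$, and (H4) follows from Lemma \ref{lemma:gldim}.
\end{proof}

\section{Cohomology of the Frobenius--Lusztig kernels} \label{section:kernels}

\subsection{Frobenius kernels}

The following is a case of the theorem of Friedlander and Suslin \cite{FS}.

\begin{proposition} \label{proposition:classical}
For every $r\geq0$, the Hopf algebra $\Dist(G_r)$ satisfies \textup{(FG)}.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Take $H=\Dist(G_r)$ and $u=\Dist(G_1)$, the restricted enveloping algebra of $\g$. Then $\Hbar\cong\Dist(G_{r-1})$, and (H1) holds by cocommutativity. The $G$-module $L((p-1)\rho)$ is simple and projective over $G_1$ \cite[II.3.18, II.10.2]{JanG}, which gives (H2).

Let $Q=U(\g)$, with the adjoint action of $G$, and let $V=\{x^p-x^{[p]}:x\in\g\}$. Then $V$ is a central $G$-submodule, so $\g$ acts trivially on it. By the Poincar\'e--Birkhoff--Witt theorem, $Q$ is free over the polynomial ring $S^\bullet(V)$, and $Q/VQ=u$. This gives (H3), and the Chevalley--Eilenberg complex gives (H4). Now apply Theorem \ref{theorem:criterion}.
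\end{proof}

\subsection{The main theorem}

All hypotheses of the criterion have now been checked in the quantum case.

\begin{theorem} \label{theorem:main}
Let $G$ be a simple, simply-connected algebraic group over an algebraically closed field $k$ whose characteristic $p$ is odd and very good for $G$. Let $\zeta\in k$ have odd order $\ell\geq3$, with $3\nmid\ell$ in type $G_2$, and let $r\geq0$. Then $\opH^\bullet(\Uzgr,k)$ is a finitely generated, Noetherian $k$-algebra, and $\opH^\bullet(\Uzgr,M)$ is a finite module over it for every finite-dimensional $\Uzgr$-module $M$.
\end{theorem}

\begin{proof}
Take $H=\Uzgr$ and $u=\uz$. Lemma \ref{lemma:cocentral} gives (H1), Lemma \ref{lemma:Steinberg} gives (H2), and Proposition \ref{proposition:presentation} gives (H3) and (H4). The quotient $\Hbar=\Dist(G_r)$ satisfies (FG) by Proposition \ref{proposition:classical}. So $H$ satisfies (FG) by Theorem \ref{theorem:criterion}. Its cohomology ring is Noetherian because it is finitely generated and graded-commutative.
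\end{proof}

Taking $r=1$ and $\Phi$ of type $A$ or $D$ gives all three cases of \cite[Theorem 5.3.4]{Dru}.

\begin{remark}
Let $A$ be the Borel subalgebra $\Uz(B_r)$ or the nilpotent subalgebra $\Uz(U_r)$ of $H=\Uzgr$. By the triangular decomposition, $H$ is free over $A$, so $\opH^\bullet(A,M)\cong\opH^\bullet(H,\Hom_A(H,M))$ as right $\opH^\bullet(H,k)$-modules. Theorem \ref{theorem:main} then shows that $\opH^\bullet(A,k)$ is finitely generated, and that $\opH^\bullet(A,M)$ is finite over it for finite-dimensional $M$. These subalgebras are treated by a separate argument in \cite[\S6.2]{Dru}, where $p$ is not required to be very good. Our argument does need that hypothesis, for the choice of coordinates in Proposition \ref{proposition:presentation}.
\end{remark}

\end{document}
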